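\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sH}{\mathfrak{s}_{\mathrm{H}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Tridiagonal isospectral sets as homotopy retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

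\begin{abstract}
Mart\'inez Torres has shown that the real symmetric tridiagonal matrices with a fixed, possibly non-simple, spectrum form an aspherical space whose homology is free and counted by ascents. We give short proofs of both statements. Adding a small multiple of $\diag(1,\dots,n)$ makes the spectrum of all these matrices simple at once. It follows that their space is a homotopy retract of Tomei's manifold, and hence aspherical. The homology is read off from a filtration by products of Tomei manifolds. The same proofs work in every split real semisimple Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}

The map that sends a real symmetric tridiagonal matrix to its spectrum is studied both in numerical linear algebra and in the theory of the Toda lattice. Its fibers over simple spectra are closed manifolds. Tomei \cite{To} proved that they are aspherical, Tomei and Fried \cite{To,Fr} determined their homology, and Davis \cite{Da} carried these results over to split real semisimple Lie algebras. The other fibers are in general singular, and their topology was recently described by Mart\'inez Torres \cite{MT}.

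In this note we give simpler proofs of the homology and asphericity theorems of \cite{MT}. Let $\sH$ be the vector space of real symmetric tridiagonal $n\times n$ matrices, and fix a multiset of $n$ real numbers. Its {\bf tridiagonal isospectral set} $\cT\subset\sH$ consists of the matrices with that spectrum. (In \cite{MT} the trace is zero, which is only a translation.) We write
\[N=\diag(1,2,\dots,n),\]
and we let $\cT_N$ be the isospectral set that contains $N$, that is, Tomei's manifold.

\begin{example}
For the spectrum $\{0,0,1\}$ the set $\cT$ is a wedge of two circles, while $\cT_N$ is a surface of genus two. The wedge is a retract of the surface. We shall see that, up to homotopy, this happens for every spectrum.
\end{example}

The diagonal matrices in $\cT$ are the orderings $(\lambda_1,\dots,\lambda_n)$ of the spectrum. An {\bf ascent} of an ordering is an index $i$ with $\lambda_i<\lambda_{i+1}$.

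\begin{theorem}[{\cite[Theorem 1.3]{MT}}]\label{thm:betti}
The group $H_d(\cT;\Z)$ is free, and its rank is the number of orderings of the spectrum with exactly $d$ ascents. If the multiplicities of the eigenvalues are $n_1,\dots,n_k$, then MacMahon's formula \cite{MM} for this number gives
\[\beta_d(\cT)=\sum_{j=0}^{d}(-1)^j\binom{n+1}{j}\prod_{l=1}^k\binom{n_l+d-j}{n_l}.\]
\end{theorem}

The proof in \cite{MT} constructs coordinates adapted to the singularities of $\cT$, develops Morse theory in them, and computes the degrees of the attaching maps. We avoid these three steps by observing that each cell is open in a closed oriented manifold contained in $\cT$. For simple spectrum these manifolds come from \cite{Fr,Da}. For arbitrary spectrum they appear in \cite[Remark 3.4]{MT}, after the homology has been computed. Here they are used to compute it.

\begin{theorem}[{\cite[Theorem 1.4]{MT}}]\label{thm:aspherical}
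For every spectrum, $\cT$ is aspherical.
\end{theorem}

Three approaches to this theorem are given in \cite{MT}: through a graph of groups, through a mirror structure and its Coxeter group, and through an embedding $\cT\to\cT_N$ obtained by parallel transport. Each of them analyzes how the smooth pieces of $\cT$ meet. We deduce the theorem, with no such analysis, from a stronger statement which as far as we know is new.

\begin{theorem}\label{thm:retract}
The set $\cT$ is a homotopy retract of $\cT_N$: there are continuous maps $\cT\to\cT_N\to\cT$ whose composite is homotopic to the identity.
\end{theorem}

The second map is the usual specialization map from a nearby smooth fiber to a singular one (see \cite[Section 6.2]{BC} for its use with Hessenberg varieties). Our observation is that it has a homotopy section, namely
\[X\longmapsto X+\epsilon N.\]
Apart from textbook topology, the only result that we quote in proving these three theorems is Tomei's theorem that $\cT_N$ is aspherical, which \cite{MT} uses as well.

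We also recover the refinement of Theorem \ref{thm:aspherical} given in \cite[Theorem 4.1]{MT}, and the extensions of the two theorems to split real semisimple Lie algebras and, for homology, to Hermitian matrices. No result of \cite{MT} is used. Its clean intersection property and its embedding theorem are not needed here, and we do not reprove them.

\section{Basic differential topology of the spectrum map}\label{sec:basic}

In this section we fix notation and recall some classical facts, due to Moser \cite{Mo} and Tomei \cite{To} (see also \cite[Section 4]{AB}). We include their short proofs, in a form that will apply to Lie algebras.

We use the inner product $\langle X,Y\rangle=\mathrm{tr}(XY^T)$. Let $\D$ be the space of diagonal matrices, and let $e_i$ be the matrix unit in position $(i+1,i)$. An element of $\sH$ is written
\[X=a+\sum_{i} b_i(e_i+e_i^T),\qquad a\in\D,\quad b_i\in\R.\]
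We put $\alpha_i(a)=a_{i+1}-a_i$ and $h_i=[e_i,e_i^T]$, so that
\begin{equation}\label{eq:relations}
[a,e_i]=\alpha_i(a)e_i,\qquad [e_i,e_j^T]=\delta_{ij}h_i,\qquad \langle a,h_i\rangle=\alpha_i(a),\qquad \alpha_i(N)=1.
\end{equation}
Let $\D^+\subset\D$ be the open convex cone where all $\alpha_i$ are positive. The {\bf spectrum map}
\[\lambda:\sH\to\overline{\D^+}\]
lists the eigenvalues in increasing order. It is continuous, it is proper because it preserves norms, and it is smooth over $\D^+$. We have $\cT=\lambda^{-1}(\Lambda^+)$ for some $\Lambda^+\in\overline{\D^+}$, and we put $\cS=\cT\cap\D$.

The vanishing $b_i$ cut $X$ into {\bf irreducible blocks}. Each of them has simple spectrum, since its eigenvectors are determined by their first coordinate. Let $\omega(X)\in\D$ be obtained by replacing each irreducible block by its eigenvalues in increasing order. Thus
\begin{equation}\label{eq:simple}
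b_i\neq0\ \Longrightarrow\ \alpha_i(\omega(X))>0.
\end{equation}

The Toda flow \cite{Fl}, with time reversed, is $X'=[\sum_i b_i(e_i-e_i^T),X]$. By \eqref{eq:relations} it reads
\begin{equation}\label{eq:Toda}
a'=2\sum_i b_i^2h_i,\qquad b_i'=-\alpha_i(a)\,b_i.
\end{equation}
It preserves $\lambda$, so it is complete. It also preserves the irreducible blocks and their spectra. The function $f(X)=\langle N,X\rangle$ satisfies $f'=2\sum_i b_i^2$.

\begin{lemma}\label{lem:Moser}
The trajectory through $X$ converges to $\omega(X)$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
The function $f$ is monotone on the trajectory, so it is constant on the limit set. That set is invariant, and therefore consists of diagonal matrices. It is finite and connected, so it is one point $\Lambda$. If $b_i\ne0$, then $b_i(t)\to0$ and \eqref{eq:Toda} force $\alpha_i(\Lambda)\geq0$. Hence $\Lambda=\omega(X)$.
\end{proof}

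\begin{proposition}\label{pro:regular}
Over $\D^+$ the spectrum map has the following properties.
\begin{enumerate}
\item It is a trivial bundle whose fibers are closed orientable manifolds of dimension $n-1$.
\item For $\Lambda\in\D^+$, the set $\omega^{-1}(\Lambda)$ is open in $\lambda^{-1}(\Lambda)$ and diffeomorphic to $\R^{n-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Near a diagonal matrix with simple spectrum $\lambda$ is a submersion, because its restriction to $\D$ is one. The rank of $d\lambda$ is constant along trajectories, so by Lemma \ref{lem:Moser} $\lambda$ is a submersion over all of $\D^+$. It is proper and $\D^+$ is convex, so by Ehresmann's theorem it is a trivial bundle. The fibers are orientable because they are regular level sets in a vector space.

The tangent space of the fiber at $\Lambda\in\D^+$ is spanned by the vectors $e_i+e_i^T$, which are multiples of $[e_i-e_i^T,\Lambda]$. On it the linearization of \eqref{eq:Toda} has eigenvalues $-\alpha_i(\Lambda)<0$. So $\Lambda$ is a hyperbolic sink in the fiber. Its basin is $\omega^{-1}(\Lambda)$, and the basin of a hyperbolic sink is open and diffeomorphic to euclidean space.
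\end{proof}

The following result for simple spectrum is quoted without proof.

\begin{theorem}[Tomei \cite{To}; see also \cite{Da}]\label{thm:Tomei}
The manifold $\cT_N$ is connected and aspherical. Its universal covering space is diffeomorphic to $\R^{n-1}$.
\end{theorem}

We shall also use that a compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets \cite[Theorem 9.2.1]{BCR}. In particular it is a retract of a neighborhood in the ambient vector space \cite[Theorem A.7]{Ha}.

\section{The homology of the isospectral set}\label{sec:homology}

In this section we build $\cT$ one cell at a time, and we show that each cell adds a free generator to the homology.

Let $\Lambda\in\cS$ have $d$ ascents. Cutting $\Lambda$ at the indices that are not ascents breaks it into strictly increasing runs. Let $Z_\Lambda\subset\cT$ be the set of block diagonal matrices in $\sH$ that have one block for each run, with that run as its spectrum. Put $C_\Lambda=\omega^{-1}(\Lambda)$. The sets $C_\Lambda$, $\Lambda\in\cS$, partition $\cT$.

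\begin{lemma}\label{lem:cells}
The set $Z_\Lambda$ is a closed orientable $d$-manifold, and $C_\Lambda$ is an open subset of it diffeomorphic to $\R^d$. If $X\in Z_\Lambda\setminus C_\Lambda$, then $f(\omega(X))<f(\Lambda)$.
\end{lemma}
\begin{proof}
If $\omega(X)=\Lambda$, then by \eqref{eq:simple} each irreducible block of $X$ lies within a run, so $X\in Z_\Lambda$. The first assertion now follows from Proposition \ref{pro:regular}, applied to each run. If $X\in Z_\Lambda\setminus C_\Lambda$, then $\omega(X)$ is obtained from $\Lambda$ by a non-trivial permutation within the runs. The runs and the entries of $N$ are strictly increasing, so the rearrangement inequality gives $\langle N,\omega(X)\rangle<\langle N,\Lambda\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
List $\cS$ as $\Lambda_1,\dots,\Lambda_m$ so that $f$ does not decrease, and write $Z_j$, $C_j$, $d_j$ for the data of $\Lambda_j$. By Lemma \ref{lem:cells},
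\[F_j:=Z_1\cup\dots\cup Z_j=C_1\sqcup\dots\sqcup C_j,\qquad F_0=\emptyset,\quad F_m=\cT.\]
These sets are compact and semialgebraic. Hence $H_*(F_j,F_{j-1})$ is the reduced homology of the one-point compactification of $F_j\setminus F_{j-1}=C_j$, which is the sphere $S^{d_j}$.

The composite $Z_j\subset F_j\to S^{d_j}$ collapses the complement of an open cell in a closed oriented manifold. So it sends the fundamental class $[Z_j]$ to a generator. Therefore $H_*(F_j)\to H_*(F_j,F_{j-1})$ is onto, and the exact sequence of the pair gives
\[H_*(F_j)=H_*(F_{j-1})\oplus\Z\,[Z_j].\]
By induction, the classes $[Z_\Lambda]$, $\Lambda\in\cS$, are a basis of $H_*(\cT;\Z)$.
\end{proof}

\section{The homotopy of the isospectral set}\label{sec:homotopy}

In this section we push $\cT$ into the matrices with simple spectrum and retract it back. The argument does not depend on Section \ref{sec:homology}.

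\subsection{Splitting the spectrum}

The next lemma is a uniform version of first order perturbation theory \cite[Chapter II]{Ka}. The idea is that the eigenvectors for a repeated eigenvalue lie in different irreducible blocks, and $N$ is larger on later blocks than on earlier ones.

\begin{lemma}\label{lem:split}
For every small enough $\epsilon>0$, all the matrices $X+\epsilon N$ with $X\in\cT$ have simple spectrum.
\end{lemma}
\begin{proof}
A symmetric matrix has a repeated eigenvalue if and only if it commutes with a non-zero skew-symmetric matrix. So if the lemma fails, there are $X_k\in\cT$, positive numbers $\epsilon_k\to0$, and skew-symmetric matrices $Y_k$ of norm one, with
\begin{equation}\label{eq:commute}
[X_k,Y_k]+\epsilon_k[N,Y_k]=0.
\end{equation}
We may assume that $X_k\to X\in\cT$ and $Y_k\to Y\neq0$. Then $[X,Y]=0$.

The operators $\ad X_k$ and $\ad X$ are self-adjoint, and they all have the same eigenvalues. Let $p$ be a polynomial with $p(0)=1$ that vanishes at the non-zero ones. Then $p(\ad X_k)$ kills $[X_k,Y_k]$, and \eqref{eq:commute} gives $p(\ad X_k)[N,Y_k]=0$. In the limit $p(\ad X)[N,Y]=0$. Since $p(\ad X)$ is the orthogonal projection onto the centralizer of $X$, the matrix $[N,Y]$ is orthogonal to that centralizer.

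Write $Y=Y_0+Y_+-Y_+^T$, where $Y_0$ is block diagonal and $Y_+$ is strictly block lower triangular, with respect to the irreducible blocks of $X$. As $X$ is block diagonal, $Y_0$ and $Y_+$ both commute with it. The blocks of $X$ have simple spectrum and $Y_0$ is skew-symmetric, so $Y_0=0$. Finally,
\begin{equation}\label{eq:positive}
0=\langle[N,Y],Y_+\rangle=\langle[N,Y_+],Y_+\rangle=\sum_{i>j}(i-j)\,(Y_+)_{ij}^2.
\end{equation}
Thus $Y_+=0$ and $Y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:retract} and \ref{thm:aspherical}]
Let $\rho:U\to\cT$ be a retraction of an open neighborhood $U\subset\sH$. Because $\lambda$ is proper, there is an open ball $B\subset\D$ centered at $\Lambda^+$ such that $V=\lambda^{-1}(B)$ is contained in $U$. By Proposition \ref{pro:regular}, the matrices in $V$ with simple spectrum form a product
\[V^+=\lambda^{-1}(B\cap\D^+)\cong(B\cap\D^+)\times\cT_N.\]
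The first factor is convex and non-empty, so $V^+$ is homotopy equivalent to $\cT_N$.

Choose $\epsilon>0$ as in Lemma \ref{lem:split}, and so small that $X+tN\in V$ for all $X\in\cT$ and $t\in[0,\epsilon]$. We obtain maps
\[\cT\overset{s}{\longrightarrow}V^+\overset{\rho}{\longrightarrow}\cT,\qquad s(X)=X+\epsilon N,\]
and $\rho(X+tN)$ is a homotopy from the identity to $\rho\circ s$. This proves Theorem \ref{thm:retract}.

It follows that $\pi_k(\cT)$ injects into $\pi_k(\cT_N)$ for every $k\geq0$. By Theorem \ref{thm:Tomei}, $\cT$ is connected and $\pi_k(\cT)=0$ for $k\geq2$.
\end{proof}

\subsection{The universal covering space}

The main theorems are now proved. As a complement, we use the map $s$ to recover \cite[Theorem 4.1]{MT}.

For a set of indices $I$, let $\fs_I\subset\sH$ be the subspace where $b_i=0$ for all $i\notin I$. A {\bf standard subset} of $\cT$ is a connected component of some $\cT\cap\fs_I$. It is a product of isospectral sets, one for each block. We call it {\bf simple} if each block has simple spectrum. The submanifold components of \cite{MT} are the maximal simple standard subsets. For simple spectrum, Davis \cite[Lemma 7.1]{Da} proved that the inclusion of a standard subset is injective on fundamental groups.

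\begin{corollary}\label{cor:cover}
Let $\widetilde\cT\to\cT$ be the universal covering.
\begin{enumerate}
\item The preimage of a standard subset $Z$ is a disjoint union of copies of its universal covering space, indexed by $\pi_1(\cT)/\pi_1(Z)$. If $Z$ is simple, they are euclidean spaces.
\item A non-empty intersection of such copies, for several standard subsets, is again such a copy. If the subsets are simple, it is a euclidean space.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Z$ be a component of $\cT\cap\fs_I$. For small $B$, the set $\cT\cap\fs_I$ is a retract of $V\cap\fs_I$, and the latter contains the segments from $X$ to $s(X)$ for $X\in Z$. Hence $s:Z\to V^+\cap\fs_I$ is injective on $\pi_1$. The Toda flow preserves $\fs_I$, so the proof of Proposition \ref{pro:regular} shows that $V^+\cap\fs_I$ is also a trivial bundle over $B\cap\D^+$. By Davis's lemma applied to a fiber, each of its components is $\pi_1$-injective in $V^+$. So the composite $Z\subset\cT\to V^+$ is injective on $\pi_1$, and then so is $Z\subset\cT$. Together with Theorem \ref{thm:Tomei} this gives (1).

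The set $\cT\cap\fs_I$ is the fixed-point set of the $2$-group $\E_I$ generated by the sign changes of the $b_i$, $i\notin I$. Let $x\in\widetilde\cT$ lie over $\cT\cap\fs_I$, and lift the action of $\E_I$ so that it fixes $x$. The fixed-point set of the lifted action is a union of components of the preimage of $\cT\cap\fs_I$. It is connected by Smith's theorem: a finite $2$-group acting on a finite dimensional contractible complex has a mod $2$ acyclic fixed-point set \cite[Chapter III]{Br}. So it is the copy through $x$. Since $\E_I$ and $\E_J$ generate $\E_{I\cap J}$, the copies through $x$ for $I$ and for $J$ intersect in the copy through $x$ for $I\cap J$. Subdividing blocks preserves simplicity, and (2) follows.
\end{proof}

\section{Hermitian matrices and split real Lie algebras}\label{sec:general}

In this section we check that the arguments above cover the other settings treated in \cite{MT}.

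\subsection{Hermitian matrices}

Let the $b_i$ be complex numbers or quaternions, and put $c=2$ or $c=4$ accordingly. The Toda flow is \eqref{eq:Toda} with $|b_i|^2$ in place of $b_i^2$. The proofs of Lemma \ref{lem:Moser}, Proposition \ref{pro:regular} and Lemma \ref{lem:cells} are unchanged, except that the dimensions of the fibers and cells are multiplied by $c$. Hence the classes $[Z_\Lambda]$ are again a basis of the integral homology, and an ordering with $d$ ascents contributes in degree $cd$.

\subsection{Split real semisimple Lie algebras}

Let $\fg=\fk\oplus\fs$ be a Cartan decomposition of a split real semisimple Lie algebra, with involution $\theta$ and Cartan subalgebra $\fh\subset\fs$. Let $\K$ be the connected subgroup of the adjoint group with Lie algebra $\fk$, let $W$ be the Weyl group, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. We put $X^T=-\theta X$, and we define $\langle X,Y\rangle$ as the Killing form of $X$ and $Y^T$. Choose unit vectors $e_i\in\fg_{\alpha_i}$, and define $N\in\fh$ by $\alpha_i(N)=1$. For $\Lambda^+$ in the closed positive chamber, put
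\[\sH=\fh\oplus\bigoplus_i\R(e_i+e_i^T),\qquad \cT=\Ad(\K)\Lambda^+\cap\sH,\qquad \cS=\cT\cap\fh=W\Lambda^+.\]
An ascent of $\Lambda\in\cS$ is an index $i$ with $\alpha_i(\Lambda)>0$. In place of Theorem \ref{thm:Tomei} we use Davis's theorem \cite[Sections 10--13]{Da}: if $\Lambda^+$ is regular, then $\cT$ is connected and aspherical.

\begin{theorem}\label{thm:Lie}
For every $\Lambda^+$, the set $\cT$ is a homotopy retract of $\cT_N$, and it is aspherical. The group $H_d(\cT;\Z)$ is free, and its rank is the number of elements of $W\Lambda^+$ with exactly $d$ ascents.
\end{theorem}
\begin{proof}
We read $\fh$ for $\D$, the open positive chamber for $\D^+$, $r$ for $n-1$, ``regular'' for ``with simple spectrum'', and $\fk$ for the skew-symmetric matrices. The map $\lambda$ sends $X$ to the point of its $\K$-orbit in the closed chamber. The relations \eqref{eq:relations} hold, and hence so does \eqref{eq:Toda}. Orbits of compact linear groups are semialgebraic. What remains is to replace the three arguments that used blocks.

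For a set of indices $I$, let $\fg_I$ be the sum of $\fh$ and the root spaces of the roots spanned by the $\alpha_i$, $i\in I$. Let $\K_I\subset\K$ be the connected subgroup with Lie algebra $\fk\cap\fg_I$, let $W_I$ be the Weyl group of $\fg_I$, and let $\fu_I$ be the sum of the positive root spaces outside $\fg_I$.

\emph{Irreducible blocks.} Let $X\in\sH$ and $I=\{i\,|\,b_i\neq0\}$. As $t\to+\infty$,
\[e^{-t}\Ad(\exp tN)X\longrightarrow\sum_{i\in I}b_ie_i.\]
The limit is a principal nilpotent element of $\fg_I$, so its centralizer in $\fg_I$ has dimension $r$ \cite{Ko}. By semicontinuity, $X$ is regular in $\fg_I$. Hence $\Ad(\K_I)X$ contains exactly one point of $\fh$ at which $\alpha_i\geq0$ for all $i\in I$, and there these inequalities are strict. We call this point $\omega(X)$, so that \eqref{eq:simple} holds. The trajectory of $X$ stays in $\Ad(\K_I)X$. The proofs of Lemma \ref{lem:Moser} and Proposition \ref{pro:regular} now apply as written, both to $\fg$ and to each of its reductive subalgebras $\fg_A$.

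\emph{Runs.} If $A$ is the set of ascents of $\Lambda\in\cS$, we put $Z_\Lambda=\Ad(\K_A)\Lambda\cap\sH$. By \eqref{eq:simple} it contains $C_\Lambda$. As $\Lambda$ is regular in $\fg_A$, Proposition \ref{pro:regular} for $\fg_A$ gives the first assertion of Lemma \ref{lem:cells}. For $X\in Z_\Lambda$ we have $\omega(X)\in W_A\Lambda$, so $\Lambda-\omega(X)$ is a non-negative combination of the $h_i$, $i\in A$. Since $\langle N,h_i\rangle=1$, the second assertion follows. The proof of Theorem \ref{thm:betti} is then unchanged.

\emph{Splitting.} Because $\fg$ is split, the centralizer in $\fk$ of $\Lambda\in\fh$ is spanned by the vectors $e-e^T$ with $e\in\fg_\alpha$ and $\alpha(\Lambda)=0$. So an element of $\fs$ is singular if and only if it commutes with a non-zero element of $\fk$, and the same holds in $\fg_I$. In the proof of Lemma \ref{lem:split} we take $I=\{i\,|\,b_i\ne0\}$ for the limit $X$, and we decompose $Y$ along
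\[\fg=\fg_I\oplus\fu_I\oplus\fu_I^T.\]
This decomposition is orthogonal and is preserved by $\ad X$ and $\ad N$. Then $Y_0=0$ because $X$ is regular in $\fg_I$. In \eqref{eq:positive} the factor $i-j$ becomes the height of a positive root, so $Y_+=0$ as before. The proof of Theorems \ref{thm:retract} and \ref{thm:aspherical} is then unchanged.
\end{proof}

\end{document}
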